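\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\Kh}{\hat{K}}
\newcommand{\cSi}{\cS^{-1}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
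\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Dtors}{D_{\mathrm{tors}}}
\newcommand{\Gspectra}{\mbox{$G$-{\bf spectra}}}
\newcommand{\DG}{DG\mbox{-}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A direct route to algebraic models for 1-dimensional categories
of rational $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greenlees's theorem that rational $G$-spectra
have an algebraic model when their geometric isotropy is confined to a
set of finite subgroups and one subgroup with finite Weyl group. The
category is glued from two known pieces along a single bimodule, which
is formal because it has projective dimension at most 1. One argument
covers every compact Lie group $G$ and every such set of subgroups.
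The model is Greenlees's standard model in his Types 0 and 1. In
general it needs a torsion condition, and we show that this cannot be
omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group and $\cV$ a set of conjugacy classes of
closed subgroups. We write $\Gspectra|\cV$ for the category of
rational $G$-spectra $X$ whose geometric fixed points $\Phi^JX$ vanish
for every $J$ outside $\cV$. Greenlees's conjecture \cite{AGconj} asks
for an explicit abelian category $\cA(G|\cV)$ and a Quillen
equivalence
$$\Gspectra|\cV\simeq \DG\cA(G|\cV)$$
with its category of differential graded objects.

For a single class $(K)$ the answer comes from work of Greenlees and
Shipley \cite{gfreeq2}: one takes torsion modules over a twisted group
ring built from the Weyl group $W_G(K)=N_G(K)/K$. Different subgroups
begin to interact when
$$\cV=\cK\amalg\{(H)\},$$
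where $\cK$ is any set of classes of finite subgroups and $H$ has
finite Weyl group $W$. This is the case treated by the main theorem of
Greenlees's paper \cite[Theorem 9.1]{gq1}, where $H$ is called $K^*$.
Our aim is to prove it more simply (Theorem \ref{thm:main}).

The argument of \cite{gq1} writes the sphere as a pullback of
commutative ring $G$-spectra. It moves the resulting diagram of module
categories to algebra by fixed point adjunctions, proves that the
diagram is formal, and then removes a cellularization. Along the way
the members of $\cK$ are sorted by how they approach $H$ and by their
component groups.

We replace these steps with one observation. The contribution of $H$
is the derived category of the semisimple ring $\Q W$, so the way it
is joined to the finite subgroups is recorded by a single DG bimodule.
The Thom isomorphism shows that the homology $t$ of this bimodule is a
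sequential colimit of projectives, and formality is then automatic. A
short recognition lemma now applies both to $G$-spectra and to DG
objects of the abelian category.

One point in the statement needs care. As in \cite{gq1}, an object of
the model is a map $\beta:M\lra t\otimes_WV$. There $\beta$ is required
to become an isomorphism when Euler classes are inverted, whereas we
require its kernel and cokernel to be torsion. In Types 0 and 1, the
cases for which \cite{gq1} constructs injective resolutions, our
category is exactly the standard model of \cite{gq1} (Proposition
\ref{prop:compare}). In general the theorem is false with the weaker
condition (Proposition \ref{prop:counter}). With the torsion
condition, and with the auxiliary data specified as in Section
\ref{sec:data}, we prove it for all $G$, $\cK$ and $H$.

\begin{example}
The following cases show the range of behaviour.
\begin{enumerate}
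\item The finite cyclic subgroups of $H=SO(2)$, with $G=SO(2)$ or
$O(2)$, are of Type 1.
\item The dihedral subgroups of $G=H=O(2)$ are of Type 0.
\item For $G=SO(3)$ and $H=SO(2)$, the normalizer of the trivial
subgroup does not normalize $H$. The part of $t$ at the trivial
subgroup is then a localization of $H^*(BSO(2))$, regarded as a module
over $H^*(BSO(3))$.
\item For $G=H=T^2$ and $\cK=\{1\}$ the torsion condition is
essential.
\end{enumerate}
\end{example}

\subsection{Relation to earlier work}
The theorem, the standard model and its auxiliary data are due to
Greenlees \cite{gq1}. The nub and vertex, the Euler classes, and the
objects $e(V)$ and $f(T)$ go back to his work on the circle
\cite{s1q}. Quillen equivalences for the circle and for $O(2)$ are due
to Shipley \cite{Shipley} and Barnes \cite{Barnes}. The pullback
method comes from \cite{tnqcore}, and it has since been applied to
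clopen sets of subgroups with finite Weyl groups \cite{gqwf}.

Several ideas below are borrowed. Lemma \ref{lem:theta} is a version
of the formality argument of \cite{gfreeq2}, and Lemma
\ref{lem:torsion}(ii) follows \cite{DG}. Gluing a torsion part to a
local part is the classical idea of a recollement \cite{BBD}; the
closest relative of Lemma \ref{lem:recognition} is the torsion model
of \cite{s1q} and of Balchin, Greenlees, Pol and Williamson
\cite{BGPW}. The use of Weyl invariants in the cohomology of a maximal
torus follows \cite{AGtoral,Kedziorek}. It is folklore that homology
of projective dimension 1 forces formality. Our contribution is the
reduction to one bimodule, its uniform calculation, and the direct
treatment of DG objects in the model. No result of \cite{gq1} is used.

\subsection{Contents}
Part 1 contains the algebra. Section \ref{sec:data} defines a ring $R$
and the bimodule $t$, and Section \ref{sec:model} builds the abelian
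model from them. Section \ref{sec:derived} proves the recognition
lemma and applies it to the model.

Part 2 applies the same lemma to $G$-spectra. Section \ref{sec:finite}
deals with the finite subgroups, and Section \ref{sec:main} adds $H$
and proves the theorem. Section \ref{sec:scope}, which is not needed
for the proof, discusses other readings of the statement.

\subsection{Conventions}
Everything is rational and subgroups are closed. Modules are graded
homologically, so cohomology lies in degrees $\leq 0$, and products
are formed degreewise. We write $D(A)$ for the $\infty$-category of DG
$A$-modules and $\map$ for mapping spectra, and we identify rational
spectra with $D(\Q)$. As in \cite{gq1}, a Quillen equivalence may be a
zig-zag. Throughout, $N=N_G(H)$, the group $W=N/H$ is finite, and
$(H)\notin\cK$.

\part{Algebra}

\section{Data associated to the subgroups}
\label{sec:data}

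In this section we define a ring $R$ recording the finite subgroups
and a bimodule $t$ recording their relation to $H$.

\subsection{The ring}
For $K\in\cK$ let $\Lambda_K=W_G(K)$, with identity component
$\Lambda_K^e$, and put
$$\cR(K)=H^*(B\Lambda_K^e),\qquad \cW_K=\pi_0\Lambda_K,\qquad
R_K=\cR(K)[\cW_K],\qquad R=\prod_{K\in\cK}R_K.$$
The ring $\cR(K)$ is polynomial on at most $\mathrm{rank}(G)$
generators of even degree. By Maschke's theorem, a module over the
twisted group ring $R_K$ is projective or injective as soon as it is
so over $\cR(K)$. We write $1_K\in R$ for the unit of $R_K$, $\fm_K$
for the augmentation ideal of $\cR(K)$, and $k_K=R_K/\fm_KR_K$.

An $R$-module $T$ is {\em torsion} if $T=\bigoplus_K1_KT$ and each
element of $1_KT$ is killed by a power of $\fm_K$. Torsion modules are
closed under submodules, quotients, extensions and sums. A torsion
module $I$ is {\em stalkwise injective} if each $1_KI$ is injective
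over $R_K$. In that case
\begin{equation}
\label{eq:ext}
\Ext^s_R(T,I)=\prod_K\Ext^s_{R_K}(1_KT,1_KI)=0\quad
\mbox{for $T$ torsion and $s>0$.}
\end{equation}
Let $\Dtors(R)\subseteq D(R)$ consist of the objects with torsion
homology.

\begin{lemma}
\label{lem:torsion}
(i) Each torsion module has a finite resolution by stalkwise
injectives.

(ii) The $k_K$ are compact in $D(R)$, and they generate $\Dtors(R)$ as
a localizing subcategory.
\end{lemma}

\begin{proof}
(i) The $\cR(K)$-injective hull of a torsion module is torsion, and
coinducing it to $R_K$ gives a torsion injective. The resulting
resolutions can be stopped after $\mathrm{rank}(G)$ steps, whatever
$K$ may be.

(ii) The Koszul complex on the generators of $\cR(K)$ gives a finite
free $R_K$-resolution of $k_K$. Thus $k_K$ is compact, and
$\map(k_K,M)$ is a shift of the Koszul complex of $1_KM$. An
endomorphism that is both locally nilpotent and invertible acts on the
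zero module. Applying this to one generator at a time, a torsion
object $M$ with $\map(k_K,M)=0$ for all $K$ is zero.
\end{proof}

\subsection{Representations}
Call a finite dimensional complex representation $U$ of $N$ {\em
admissible} if $U^H=0$.

\begin{lemma}
\label{lem:reps}
(i) Each proper subgroup of $H$ fixes a nonzero vector in some
admissible representation.

(ii) There is an admissible $U_0$ such that a subgroup $J\subseteq H$
with $U_0^J=0$ lies in no other conjugate of $H$.
\end{lemma}

\begin{proof}
Every subgroup of a compact Lie group is the stabilizer of a vector
$v$ in some representation $\Omega$ \cite[0.5.2]{Bredon}. For (i),
apply this to the given subgroup of $N$ and take the image of $v$ in
$\Omega/\Omega^H$. For (ii), apply it to $H\subseteq G$ and put
$U_0=\Omega/\Omega^H$. If $U_0^J=0$ and $J\subseteq gHg^{-1}$, then
$gv\in\Omega^J=\Omega^H$. Hence $H\subseteq gHg^{-1}$, and so
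$H=gHg^{-1}$.
\end{proof}

We fix admissible representations $U_0\subseteq U_1\subseteq\cdots$
such that every admissible representation embeds in some $U_n$, and
each $U_{n+1}/U_n$ contains a copy of $U_0$.

\subsection{The bimodule}
Let $T_K$ be a maximal torus of $\Lambda_K$ and let $\Kh\subseteq
N_G(K)$ be its inverse image. We say $K$ is {\em attached} if $\Kh$
lies in exactly one conjugate of $H$. We then choose the
representative $K$ so that $\Kh\subseteq H$, which gives
$(G/H)^{\Kh}=W$. An element normalizing $\Kh$ must normalize $H$, so
there is a homomorphism
$$\alpha_K:\fW_K:=N_{\Lambda_K}(T_K)/T_K\lra W,$$
as in \cite[4.1]{gq1}. Let $\fW_K^e\subseteq\fW_K$ be the Weyl group
of the connected group $\Lambda_K^e$. Then $\fW_K/\fW^e_K=\cW_K$, and
$\cR(K)=H^*(BT_K)^{\fW_K^e}$ by Borel's theorem \cite{Borel}. Put
$$B_K=\left(H^*(BT_K)\otimes\Q W\right)^{\fW_K^e}$$
if $K$ is attached, with $\fW_K$ acting diagonally through $\alpha_K$,
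and put $B_K=0$ otherwise. Then $B=\prod_KB_K$ is an
$(R,\Q W)$-bimodule.

Let $U$ be admissible. If $K$ is attached then $U^K$ is a
representation of $N_{\Lambda_K}(T_K)$. Its Euler class $e(U)_K\in
H^*(BT_K)$ is therefore $\fW_K$-invariant, and is a central element of
$R_K$. If $K$ is not attached we put $e(U)_K=0$. For an $R$-module
$M$, let $\Sigma^UM$ be $M$ shifted by $\dim_{\mathbb{R}}U^K$ at each
attached $K$. Only finitely many shifts occur, so this is defined by
finitely many central idempotents. Multiplication by $e(U)$ is a map
$M\lra\Sigma^UM$, and we set
$$\cSi M=\colim_n\Sigma^{U_n}M,\qquad t=\cSi B.$$
The maps in the colimit are the $e(U_{n+1}/U_n)$, and any other
cofinal sequence of admissible representations gives the same result.

\begin{lemma}
\label{lem:projective}
Each $\Sigma^UB$ is a finitely generated projective $R$-module. Hence
$t$ has projective dimension at most 1, both as an $R$-module and as a
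bimodule.
\end{lemma}

\begin{proof}
As an $\cR(K)$-module with an action of $\fW^e_K$ we have
$H^*(BT_K)\cong\cR(K)\otimes H^*(\Lambda^e_K/T_K)$, and the last
factor is the regular representation \cite{Borel}. So for attached
$K$, the module $B_K$ is $\cR(K)$-free on $|W|$ generators, of degrees
between $-\dim G$ and $0$. It follows that $\Sigma^UB_K$ is a retract
of $R_K\otimes F$ for a finite dimensional graded vector space $F$
independent of $K$. Taking products, $\Sigma^UB$ is a retract of
$R\otimes F$. By Maschke's theorem it is also projective as a
bimodule, and the telescope of the sequence resolves $t$.
\end{proof}

\section{The abelian model}
\label{sec:model}

We now define the model and compare it with that of \cite{gq1}. The
comparison is not used in the proof of Theorem \ref{thm:main}.

\subsection{Definition}
\begin{defn}
An object of $\cA=\cA(G|\cV)$ consists of an $R$-module $M$ (the {\em
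nub}), a graded $\Q W$-module $V$ (the {\em vertex}), and an $R$-map
$$\beta:M\lra t\otimes_WV$$
with torsion kernel and cokernel. A morphism is a compatible pair of
maps.
\end{defn}

The basic objects are $e(V)=(t\otimes_WV\stackrel{=}\lra t\otimes_WV)$
and, for torsion $T$, the object $f(T)=(T\lra 0)$. The functor $e$ is
right adjoint to the vertex, and maps into $f(T)$ are maps from the
nub to $T$.

Kernels, cokernels and sums are formed separately on nub and vertex,
so $\cA$ is abelian with exact filtered colimits. It is also locally
presentable. Indeed, among all triples $(M,V,\beta)$ it is the locus
where $\beta$, viewed as a transformation between colimit preserving
functors to the Serre quotient by torsion modules, is invertible. Thus
$\cA$ is a Grothendieck category. As usual \cite{Beke}, $\DG\cA$ has a
combinatorial model structure whose cofibrations are the monomorphisms
and whose weak equivalences are the homology isomorphisms. We write
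$D(\cA)$ for its underlying stable $\infty$-category.

\subsection{Comparison with the standard model}
Let $\cO_\cK=\prod_K\cR(K)$. The groups $\cW_K$ have bounded order by
tom Dieck's finiteness theorem \cite{tomDieck}, so an $R$-module is
the same as a $\cW$-equivariant $\cO_\cK$-module in the sense of
\cite[9.3]{gq1}. Given homomorphisms $\cW_K\lra W$ (a {\em component
structure}), the standard model of \cite[5.1]{gq1} consists of the
equivariant maps $M\lra\cSi\cO_\cK\otimes V$ that become isomorphisms
on inverting $\cS$. Two cases are singled out there.
\begin{itemize}
\item {\em Type 0.} Each $\Lambda_K$ is finite, and $\cV$ is the one
point compactification of the infinite set $\cK$ in the topology
induced by the Hausdorff metric. One inverts the characteristic
functions of cofinite sets.
\item {\em Type 1.} Each $K$ is cotoral in $H$ (that is, normal with
quotient a torus), and $\Lambda^e_K$ is a circle, so $\cR(K)=\Q[c]$.
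One inverts the elements $(c^{a(K)})_K$ with $a$ finitely supported.
\end{itemize}

\begin{prop}
\label{prop:compare}
(i) Suppose each $\alpha_K$ is trivial on $\fW_K^e$, as happens if
$N_G(K)\subseteq N$ or $\Lambda_K^e$ is a torus. Then the $\alpha_K$
give a component structure, and $t\otimes_WV=\cSi\cO_\cK\otimes V$
with the diagonal action.

(ii) For any object of $\cA$, the map $\beta$ induces an isomorphism
$\cSi M\cong t\otimes_WV$.

(iii) In Types 0 and 1, $\cA$ is the standard model of \cite{gq1}.
\end{prop}

\begin{proof}
For (i), note that $B_K=\cR(K)\otimes\Q W$ for attached $K$, and that
$\cSi$ kills the product of the other factors. By Lemma
\ref{lem:reps}(i), each $K$ has some $e(U)_K\in\fm_K$. So $\cSi$ kills
torsion modules, which gives (ii).

For (iii), the hypothesis of (i) holds, and we identify the Euler
classes. In Type 0, the Montgomery--Zippin theorem
\cite[II.5.6]{Bredon} lets us choose all but finitely many of the $K$
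inside $H$ and converging to $H$. For a fixed admissible $U$,
compactness of the unit sphere gives $U^K=0$ for all but finitely many
$K$. Taking $U=U_0$ shows that all but finitely many $K$ are attached.
So $e(U)$ is the characteristic function of a cofinite set.

In Type 1 we have $\Kh=H$, so $K$ is attached. The representation
$U^K$ is a sum of nontrivial characters of the circle $H/K$, so
$e(U)_K$ is a nonzero multiple of a power of $c$. If $U^K\neq 0$, then
$K$ lies in the finite kernel of one of finitely many characters of
$H$. So $e(U)_K=1$ for all but finitely many $K$.

Since each $K$ has some $e(U)_K\in\fm_K$, in both types our
localization is the one described above. An element killed by some
$e(U)$ is supported at finitely many $K$, and at each of them it is
killed by a power of $\fm_K$. So the modules killed by $\cSi$ are
torsion, and the converse of (ii) holds.
\end{proof}

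If a single Euler class vanishes throughout a subset
$\cK'\subseteq\cK$, then the torsion modules over $\cK'$ split off
from $\cA$ as a direct factor. This is the form that \cite{gq1} gives
to the contribution of a discrete remainder.

\section{The derived category of the model}
\label{sec:derived}

We shall compare both $\DG\cA$ and $\Gspectra|\cV$ with the following
category. Let $\cD$ be the stable $\infty$-category of triples
$$\left(M\in D(R),\quad V\in D(\Q W),\quad \beta:M\lra
t\otimes_WV\right)$$
in which the fibre of $\beta$ lies in $\Dtors(R)$.

\subsection{A recognition lemma}
\begin{lemma}
\label{lem:recognition}
Let $\cC$ be a stable $\infty$-category with sums, and let
$\nu:\cC\lra D(R)$ and $\phi:\cC\lra D(\Q W)$ be exact functors
preserving sums. Suppose that $\phi$ has a fully faithful right
adjoint $e$, and that
\begin{enumerate}
\item $\nu e\simeq t\otimes_W(-)$;
\item $\map(X,T)\lra\map(\nu X,\nu T)$ is an equivalence for
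$X\in\cC$ and $T\in\ker\phi$;
\item $\nu(\ker\phi)$ lies in $\Dtors(R)$ and contains every $k_K$.
\end{enumerate}
Then $\Psi X=(\nu X\lra\nu e\phi X\simeq t\otimes_W\phi X)$ defines an
equivalence $\Psi:\cC\lra\cD$.
\end{lemma}

\begin{proof}
The fibre of the unit $X\lra e\phi X$ lies in $\ker\phi$, so $\Psi$
takes values in $\cD$ by (3). In $\cD$, maps into $\Psi eV$ are maps
of vertices, and maps into $(T\lra 0)$ are maps of nubs. Hence $\Psi$
is an equivalence on $\map(X,Y)$ when $Y=eV$, by adjunction, and when
$Y\in\ker\phi$, by (2). Every $Y$ is an extension of objects of these
two kinds, so $\Psi$ is fully faithful.

By (2), (3) and Lemma \ref{lem:torsion}(ii), $\nu(\ker\phi)$ is all of
$\Dtors(R)$. The essential image of $\Psi$ is thus a stable
subcategory containing every $(T\lra 0)$ and every $\Psi eV$, so it is
all of $\cD$.
\end{proof}

\subsection{Application to the model}
The only calculation we need is the following.

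\begin{lemma}
\label{lem:ext}
Let $X\in\cA$ have nub $M$, and let $I$ be stalkwise injective. The
map $\Ext^s_\cA(X,fI)\lra\Ext^s_R(M,I)$ is an isomorphism for $s=0,1$,
and both groups vanish for $s\geq 2$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. An extension of $X$ by $fI$ has the same
vertex as $X$, and its structure map is determined by that of $X$. It
is therefore just an extension of $M$ by $I$, which settles $s=1$.

For $s\geq 2$, Lemma \ref{lem:projective} gives
$\Ext^s_R(t\otimes_WV,I)=0$. Since $\beta$ has torsion kernel and
cokernel, (\ref{eq:ext}) then gives $\Ext^s_R(\mathrm{im}\,\beta,I)=0$
and $\Ext^s_R(M,I)=0$.

Consequently $\Ext^1_\cA(-,fI)$ takes monomorphisms to epimorphisms.
Choose an exact sequence $0\lra fI\lra J_0\lra J_1\lra 0$ in $\cA$
with $J_0$ injective. Given $X'\subseteq X$ and a map $X'\lra J_1$,
its class in $\Ext^1_\cA(X',fI)$ extends to $X$, where it comes from a
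map $X\lra J_1$. The difference of the two maps on $X'$ lifts to
$J_0$, so it also extends to $X$. Thus $J_1$ is injective, and
$\Ext^s_\cA(X,fI)=0$ for $s\geq 2$.
\end{proof}

\begin{prop}
\label{prop:algebra}
There is an equivalence $D(\cA)\simeq\cD$.
\end{prop}

\begin{proof}
Let $\nu$ be the nub and $\phi$ the vertex. These functors and $e$ are
exact and preserve sums, so they pass to derived categories, where $e$
is still a fully faithful right adjoint of $\phi$. Condition (1) of
Lemma \ref{lem:recognition} holds by definition.

Every DG object is an extension of two objects with zero differential,
its cycles and its shifted boundaries. If a DG object $Y$ has acyclic
vertex $V$, then $eV$ is acyclic, and the kernel and cokernel of
$Y\lra eV$ are obtained by applying $f$ to DG torsion modules. By
Lemma \ref{lem:torsion}(i), $\ker\phi$ is therefore generated as a
stable subcategory by the $fI$ with $I$ stalkwise injective. Since
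$\nu fk_K=k_K$, this gives (3).

It also reduces (2) to the case where $T=fI$ and $X$ has zero
differential, with nub $M$ say. For an injective $J$ of $\cA$ we have
$[X,J]_*=\Hom_\cA(X,J)$. We calculate $[X,fI]_*$ from the injective
resolution of $fI$ of length 1, and $[M,I]_*$ from a projective
resolution of $M$. By Lemma \ref{lem:ext}, each is the sum of $\Hom$
and a shift of $\Ext^1$, represented by actual maps and by connecting
maps of short exact sequences. The functor $\nu$ preserves both, so it
induces an isomorphism by Lemma \ref{lem:ext}.
\end{proof}

\part{Topology}

\section{The finite subgroups}
\label{sec:finite}

In this section we construct the nub of a $G$-spectrum. We use the
following standard facts about the $\infty$-category $\Sp_G$ of
rational $G$-spectra \cite{LMS,MM}. It is compactly generated, and its
compact objects are the dualizable ones. The functors
$$\Phi^J:\Sp_G\lra\Fun(BW_G(J),D(\Q))$$
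are symmetric monoidal, preserve colimits, and jointly detect
equivalences. They take a based $G$-space $X$ to the reduced chains on
$X^J$.

\subsection{Cells}
For a subgroup $J$, let $\tilde{E}_J$ be the based $J$-space with
$J$-fixed points $S^0$ and contractible fixed points for all proper
subgroups. Thus $\Phi^JX=(\tilde{E}_J\sm X)^J$. The $G$-space
$$\sigma_J=G_+\sm_J\tilde{E}_J$$
has $J$-fixed points $W_G(J)_+$, and contractible fixed points for
subgroups not conjugate to $J$.

\begin{lemma}
\label{lem:cells}
If $K$ is finite then $\sigma_K$ is compact, and $\Phi^K$ induces
equivalences
$$\map(\sigma_K,X)\simeq\map(\Phi^K\sigma_K,\Phi^KX)=\Phi^KX
\quad\mbox{for all $X$,}$$
$$\map(X,\sigma_K)\simeq\map(\Phi^KX,\Phi^K\sigma_K)
\quad\mbox{for compact $X$.}$$
\end{lemma}

\begin{proof}
Rationally, $\tilde{E}_K$ is the summand of $S^0$ cut out by an
idempotent of the Burnside ring of $K$. This gives compactness and the
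first equivalence. It follows that $\sigma_K$ generates the spectra
with geometric isotropy in $\{(K)\}$. Hence $\Phi^K$ is an equivalence
on maps out of any such spectrum. The dual $D\sigma_K$ is one of them,
and applying this to $\map(D\sigma_K,DX)$ gives the second
equivalence.
\end{proof}

\subsection{One subgroup}
Let $\cL_K=\Fun(B\Lambda_K,D(\Q))$ be the target of $\Phi^K$.

\begin{lemma}
\label{lem:theta}
The functor $Y\mapsto Y^{h\Lambda^e_K}$ lifts to an exact functor
$\theta_K:\cL_K\lra D(R_K)$, giving the usual action of $R_K$ on
homology. It is fully faithful on objects with finite dimensional
homology, and it takes $\Phi^K\sigma_K$ to a shift of $k_K$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_K$. Homotopy fixed points for $\Lambda^e$ give
a lax symmetric monoidal functor $\cL_K\lra D(\Q\cW_K)$, which
therefore takes values in modules over the commutative algebra
$C^*(B\Lambda^e)$. By Maschke's theorem we may choose a
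$\cW_K$-invariant space of polynomial generators of $\cR(K)$ and map
it equivariantly to $C^*(B\Lambda^e)$. Since $\cR(K)$ is the free
commutative algebra on this space, we obtain an equivariant
equivalence $\cR(K)\simeq C^*(B\Lambda^e)$. Equivariant DG
$\cR(K)$-modules are DG $R_K$-modules, so this defines $\theta_K$.

The functor $\theta_K$ takes $\Q\cW_K$ to $R_K$. The map
$\map(\Q\cW_K,Y)\lra\map(R_K,\theta_KY)$ is an equivalence, both sides
being $Y^{h\Lambda^e}$. An object with finite dimensional homology
lies in the thick subcategory generated by $\Q\cW_K$, by its Postnikov
tower and Maschke's theorem. This proves the second claim.

Finally, $\Lambda$ is parallelized by left translation, so
$\Phi^K\sigma_K=C_*(\Lambda)$ is a shift of $C^*(\Lambda)$. The
homology of $\theta_KC^*(\Lambda)$ is $k_K$, concentrated in degree 0.
The map $R_K\lra\theta_KC^*(\Lambda)$ given by a generator extends
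over the Koszul resolution of $k_K$, because the remaining cells have
negative degree. The extension is an equivalence.
\end{proof}

\subsection{All the subgroups together}
Let $\nu:\Sp_G\lra D(R)$ be the colimit preserving functor which is
given on compact objects by
$$\nu X=\prod_{K\in\cK}\theta_K\Phi^KX.$$
Let $\cT$ be the localizing subcategory generated by the $\sigma_K$
with $K\in\cK$.

\begin{cor}
\label{cor:nub}
The object $\nu\sigma_K$ is a shift of $k_K$. If $X\in\Sp_G$ and
$T\in\cT$ are both compact, then $\map(X,T)\lra\map(\nu X,\nu T)$ is
an equivalence.
\end{cor}

\begin{proof}
Only the factor at $K$ contributes to $\nu\sigma_K$, which gives the
first claim. For the second we may take $T=\sigma_K$. Then $\map(\nu
X,\nu\sigma_K)=\map(\theta_K\Phi^KX,\theta_K\Phi^K\sigma_K)$, and
Lemmas \ref{lem:cells} and \ref{lem:theta} apply.
\end{proof}

\section{The abelian model is a Quillen model}
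\label{sec:main}

We can now prove the theorem. Let $\cC\subseteq\Sp_G$ be the full
subcategory of spectra with geometric isotropy in $\cV$. The model
category $\Gspectra|\cV$ is the cellularization \cite{Hirschhorn} of
rational orthogonal $G$-spectra at a set of generators of $\cC$, such
as the one in Lemma \ref{lem:vertex}.

\begin{thm}
\label{thm:main}
Let $G$ be a compact Lie group, $\cK$ any set of conjugacy classes of
finite subgroups, and $H$ a subgroup with finite Weyl group. For
$\cV=\cK\cup\{(H)\}$ there is a Quillen equivalence
$$\Gspectra|\cV\simeq\DG\cA(G|\cV).$$
\end{thm}

We verify the hypotheses of Lemma \ref{lem:recognition} for $\cC$,
with $\phi=\Phi^H$ and with $\nu$ as above.

\subsection{The vertex}
Let $L=\mathfrak{g}/\mathfrak{h}$. This is a real representation of
$N$, and $L^H=0$ because $W$ is finite. Put
$$X_n=G_+\sm_HS^{L\oplus U_n},\qquad E=\colim_nX_n.$$
The group $W$ acts on these $G$-spaces on the right, by $[g,u]\cdot
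wH=[gw,w^{-1}u]$ for $w\in N$. The $X_n$ are compact, and $E$ is a
model for $\sigma_H$ by Lemma \ref{lem:reps}(i).

\begin{lemma}
\label{lem:vertex}
The functor $\phi=\Phi^H:\cC\lra D(\Q W)$ has the fully faithful right
adjoint $eV=E\otimes_WV$, and its kernel is $\cT$. In particular $\cC$
is generated by $E$ and the $\sigma_K$.
\end{lemma}

\begin{proof}
Let $\cZ$ consist of the spectra with geometric isotropy in $\{(H)\}$.
An object $Z$ of $\cZ$ is $J$-equivariantly contractible for all
proper subgroups $J$ of $H$. So $\phi$ induces an equivalence
$$\map(E,Z)=\map_H(\tilde{E}_H,Z)\simeq\Phi^HZ=\map(\phi E,\phi Z).$$
Hence $E$ generates $\cZ$, and $\phi$ is fully faithful on $\cZ$.
Since $\phi E=\Q W$ as a bimodule, $\phi e$ is the identity. Thus
$\phi:\cZ\lra D(\Q W)$ is an equivalence with inverse $e$.

Any $X\in\cC$ lies in a cofibre sequence $T\lra X\lra Z$ with
$T\in\cT$ and $\map(\cT,Z)=0$. By Lemma \ref{lem:cells}, the objects
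of $\cC$ right orthogonal to $\cT$ are exactly those of $\cZ$. Since
$\phi T=0$, the result follows.
\end{proof}

\subsection{The nub of $E$}
This is the only place where we need to know how the finite subgroups
are placed relative to $H$.

\begin{lemma}
\label{lem:tower}
There are $W$-equivariant splittings $\nu X_n\simeq Q_n\oplus Q'_n$,
compatible with the maps $X_n\lra X_{n+1}$, with the following
properties.

(i) The maps $Q'_n\lra Q'_{n+1}$ are null in $D(R)$.

(ii) As bimodules $H_*Q_n\cong\Sigma^{L_\C\oplus U_n}B$, where
$L_\C=L\otimes\C$, and the map to $H_*Q_{n+1}$ is multiplication by
$e(U_{n+1}/U_n)$.
\end{lemma}

\begin{proof}
For a representation $U$ of $N$, let $\xi(U)=G\times_HU$. This is a
vector bundle over $G/H$ with commuting actions of $G$ and $W$, and
$\xi(L)$ is the tangent bundle. Fix $K\in\cK$ and write
$\Lambda=\Lambda_K$. Then $X_n^K$ is the Thom space of $\xi(L\oplus
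U_n)^K$ over the closed manifold $(G/H)^K$.

The $\Lambda$-orbits in $(G/H)^K$ are open, because $\mathfrak{g}^K$
maps onto each tangent space, so there are finitely many of them. If
$K$ is attached, let $P_K$ be the union of the orbits meeting
$(G/H)^{\Kh}=W$. Otherwise let $P_K$ be empty. Splitting $(G/H)^K$
into $P_K$ and its complement, applying $\theta_K$, and taking the
product over $K$ defines $Q_n$ and $Q_n'$.

(i) Take a point $x=gH$ of the complement. Let
$\Lambda'\subseteq\Lambda$ be its stabilizer, and let $J/K$ be a
maximal torus of $\Lambda'$. We claim that $J$ fixes a nonzero vector
in the fibre $\xi(U_0)_x$.

If not, Lemma \ref{lem:reps}(ii) shows that $gHg^{-1}$ is the only
conjugate of $H$ containing $J$, so $(G/H)^J$ is finite. A maximal
torus of $\Lambda$ containing $J/K$ acts on this finite set, so it
fixes $x$ and equals $J/K$. Hence $J$ is conjugate to $\Kh$ in
$N_G(K)$. But then $K$ is attached and the orbit of $x$ meets
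$(G/H)^{\Kh}$, a contradiction.

Over the orbit of $x$, the map $X_n^K\lra X_{n+1}^K$ is induced up
from $\Lambda'$. There it is the smash product of an identity map with
$S^0\lra S^Y$, where $Y=\xi(U_{n+1}/U_n)_x^K$ is a complex
representation of $\Lambda'$. In $\Fun(B\Lambda',D(\Q))$ this last map
is the Euler class of $Y$. By the claim, the maximal torus $J/K$ fixes
a nonzero vector of $Y$. The Euler class is therefore zero, since
$H^*(B\Lambda')$ embeds in $H^*(B(J/K))$. So the map is null over
every orbit outside $P_K$, for every $K$, and a product of null maps
is null.

(ii) Let $K$ be attached. The tangent bundle of $P_K$ is $\xi(L)^K$.
By Atiyah duality, the Thom spectrum of $\xi(L\oplus U_n)^K$ over
$P_K$ is dual to that of $-\xi(L_\C\oplus U_n)^K$. The latter bundle
is complex, so it has a Thom class preserved by all the group actions.
The Thom isomorphism gives
$$1_KH_*Q_n\cong\Sigma^{d}H^*_{\Lambda^e}(P_K),\qquad
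d=\dim_{\mathbb{R}}(L_\C\oplus U_n)^K,$$
and the map to the next term is multiplication by the Euler class of
$\xi(U_{n+1}/U_n)^K$.

Since $\Lambda=\Lambda^e\cdot N_\Lambda(T_K)$, and $N_\Lambda(T_K)$
preserves $P_K^{T_K}=W$, the manifold $P_K$ is a finite union of
orbits $\Lambda^e/\Gamma$ with $T_K\subseteq\Gamma$. The $T_K$-fixed
set of such an orbit is $\fW^e_K/\fW'$, where
$\fW'=N_\Gamma(T_K)/T_K$. By Borel's theorem its equivariant
cohomology is $H^*(B\Gamma)=H^*(BT_K)^{\fW'}$. Restriction to
$T_K$-fixed points is therefore an isomorphism of bimodules
$$H^*_{\Lambda^e}(P_K)\stackrel{\cong}\lra
H^*_{T_K}(W)^{\fW^e_K}=B_K.$$
Finally, over $W=N/H$ the bundle $\xi(U)$ is $N$-equivariantly the
product $W\times U$. So the Euler class of $\xi(U)^K$ acts on $B_K$ as
$e(U)_K$.
\end{proof}

\begin{cor}
\label{cor:formal}
There is a natural equivalence $\nu eV\simeq t\otimes_WV$, and each
map $\nu X_n\lra\nu X_{n+1}$ factors through a compact object of
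$D(R)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:tower}(i) the map factors through $Q_n$. This is
compact, because its homology is finitely generated and projective by
Lemma \ref{lem:projective}.

The sequence $L_\C\oplus U_n$ is cofinal among admissible
representations, so the DG bimodule $\nu E=\colim_n\nu X_n$ has
homology $t$. Choose a projective bimodule resolution $0\lra F_1\lra
F_0\lra t\lra 0$ and realize $F_0\lra t$ by a map $F_0\lra\nu E$. Its
restriction to the projective $F_1$ is zero in homology, hence null.
It therefore extends to an equivalence $t\simeq\nu E$ of DG bimodules.
Since $\nu$ preserves colimits, $\nu(E\otimes_WV)\simeq t\otimes_WV$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:vertex} supplies the adjoint $e$. Condition (1) of
Lemma \ref{lem:recognition} is Corollary \ref{cor:formal}, and
Condition (3) follows from Corollary \ref{cor:nub}.

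For Condition (2), write $T\in\cT$ as a filtered colimit of compact
objects $T_i\in\cT$. For $M\in D(R)$ consider the natural map
$$c(M):\colim_i\map(M,\nu T_i)\lra\map(M,\nu T),$$
which is an equivalence when $M$ is compact. For compact $X$,
Corollary \ref{cor:nub} identifies $\map(X,T)\lra\map(\nu X,\nu T)$
with $c(\nu X)$, naturally in $X$. It is therefore an equivalence for
$X=\sigma_K$. For $X=E$ its cofibre is the inverse limit of the
cofibres of the maps $c(\nu X_n)$. The maps in this tower are null by
Corollary \ref{cor:formal}, so the limit is zero. Since $E$ and the
$\sigma_K$ generate $\cC$, Condition (2) holds.

Lemma \ref{lem:recognition} and Proposition \ref{prop:algebra} now
give
$$\cC\simeq\cD\simeq D(\cA).$$

The passage to model categories is formal. A simplicial model category
whose underlying $\infty$-category is presentable is Quillen
equivalent to a combinatorial one: the restricted Yoneda functor
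compares it with a left Bousfield localization of simplicial
presheaves on its $\kappa$-compact objects, for large $\kappa$. This
applies to $\Gspectra|\cV$. Two combinatorial model categories with
equivalent underlying $\infty$-categories are joined by Quillen
equivalences (\cite{Dugger}, \cite[A.3.7.6, A.3.7.7]{HTT}). This
completes the proof. \qed

\section{The scope of the statement}
\label{sec:scope}

We finish by considering two other ways of reading the theorem.

\subsection{Omitting the torsion condition}
Take $G=H=T^2$ and $\cK=\{1\}$. Then $R=\Q[x,y]$, and $t$ is obtained
by inverting the nonzero linear forms $\ell$. Let $\cA'$ consist of
all maps $M\lra t\otimes V$ that become isomorphisms on inverting
$\cS$. This is the standard model as literally defined in \cite{gq1}.

\begin{prop}
\label{prop:counter}
In this example $D(\cA')$ is compactly generated and $\Gspectra|\cV$
is not. In particular they are not equivalent.
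\end{prop}

\begin{proof}
Injective hulls of $\cS$-torsion modules are $\cS$-torsion, and the
$R/\ell$ are compact generators for DG modules with $\cS$-torsion
homology. Section \ref{sec:derived} therefore applies with
$\cS$-torsion in place of torsion and the $R/\ell$ in place of the
$k_K$. It identifies $D(\cA')$ with the category of triples
$(M,V,\beta)$ for which the fibre $F$ of $\beta$ has $\cS$-torsion
homology. Here $(R/\ell\lra 0)$ corepresents $\map(R/\ell,F)$, and
$(R\lra t)$ corepresents the homotopy pullback $M\times_{t\otimes
V}V$. So these objects are compact generators.

Now let $X=(M\lra t\otimes V)$ be an object of $\cD$ with $V\neq 0$.
The module $t/R$ contains the direct sum of the $\ell^{-1}R/R$, as
$\ell$ runs through the linear forms up to scalars, and none of these
is torsion. The cokernel of $H_*M\lra t\otimes H_*V$ is torsion, so
the image of $H_*M$ in $(t/R)\otimes H_*V$ contains an infinite direct
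sum of nonzero modules. Hence $H_*M$ has a subquotient that is an
infinite sum of shifts of $\Q$.

The sum $\bigoplus_iI_i$ of their injective hulls is torsion and
injective, so we obtain a map $H_*M\lra\bigoplus_iI_i$ with infinitely
many nonzero components. Since $[X,(I\lra 0)]=\Hom(H_*M,I)$ for
torsion injectives $I$, the object $X$ is not compact. Thus all
compact objects of $\cD\simeq\cC$ have zero vertex, and they do not
generate.
\end{proof}

\subsection{Localizing at $\cV$}
We have followed the definition of $\Gspectra|\cV$ in \cite{gq1} as a
full subcategory. Parts of the proof there take place instead in the
localization of $G$-spectra at the maps that induce equivalences on
$\Phi^J$ for $J\in\cV$. In Types 0 and 1 the two categories agree.

To see this, first invert the idempotents of the Burnside ring that
act as 1 at every member of $\cV$. By tom Dieck's description of that
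ring \cite{tomDieck}, each surviving subgroup is cotoral in a member
of $\cV$. It is then finite or conjugate to $H$. In Type 1 this is
because $\dim H=1$. In Type 0 it is because
$\mathfrak{h}^H\subseteq\mathfrak{g}^K=0$ for any $K\in\cK$ inside
$H$, so that $H$ has no nontrivial torus quotient. Next, localize away
from the $\sigma_J$ with $J$ finite and outside $\cV$. We obtain a map
$S^0\lra S'$ with $S'\in\cC$ which is an equivalence on $\Phi^J$ for
$J\in\cV$. Smashing with $S'$ exhibits $\cC$ as the localization.

\end{document}
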